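\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mbf}{\mathbb{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mbg}{\mathbb{G}}
\newcommand{\gep}{\varepsilon}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}
\newcommand{\tow}{\stackrel{w}{\rightarrow}}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A Short Proof of the Kchia--Protter Theorem on Filtration Expansions with a Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Kchia and Protter on the progressive expansion of a filtration with a c\`adl\`ag process. Its first two assertions, the semimartingale property and the integrability of the decomposition, are obtained under fewer hypotheses. Its third assertion, the convergence of the approximating decompositions, is false as stated, as a Poisson process shows. We prove a necessary and sufficient condition for this convergence, and verify it for continuous processes under the original hypotheses, for all discretizations, and under extended convergence. An elementary inequality replaces M\'emin's stability theorem.
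\end{abstract}

\section{Introduction}

Whether a process is a semimartingale depends on how much the observer knows. When the extra knowledge is a single random variable or a random time, the question has been studied since the late 1970's; see \cite{Jacod,Jeulin} and \cite[Chapter VI]{Protter}. Y.~Kchia and P.~Protter \cite{KP} treated the case where it is a whole process $N$, revealed as time passes. They approximate $N$ by simpler processes $N^n$, decompose a given semimartingale $X$ in each of the corresponding filtrations, and pass to the limit.

In this article we carry out that passage to the limit with two short lemmas and textbook martingale theory. Two observations make this possible. First, the strict past $\mcg_{t-}$ of the expanded filtration can be approximated at every time $t$, with no condition on the jumps of $N$ or on the base filtration, and the strict past is all that a quasimartingale estimate requires. Second, a small semimartingale whose drift has controlled expected variation has a small martingale part, and this alone makes the decompositions converge. The main result is Theorem~\ref{T:main}, which is completed by Corollary~\ref{C:cases} and Example~\ref{E:poisson}.

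\subsection{Previous Results}\label{S:previous}

We work on a complete probability space and a time interval $[0,T]$, and every filtration contains the null sets. Fix a right-continuous filtration $\mbf$, and c\`adl\`ag processes $N^n$ which tend to a c\`adl\`ag process $N$ in probability for the Skorohod $J_1$ topology. Put
$$
\mcg^0_t=\mcf_t\vee\sigma(N_s,\ s\leq t),\qquad \mcg_t=\bigcap_{u>t}\mcg^0_{u\wedge T},
$$
and let $\mbg^n$ be obtained from $N^n$ as $\mbg$ is from $N$.

The main theorem of \cite{KP} is its Theorem 6 (we use the numbering of the arXiv version). It concerns an $\mbf$~semimartingale $X$ with canonical decompositions $X=M^n+A^n$ in the filtrations $\mbg^n$, such that
\begin{equation}\label{eq:KP}
E\Big(\int_0^T|dA^n_s|\Big)\leq K,\qquad E\Big(\sup_{s\leq T}|M^n_s|\Big)\leq K\qquad\text{for all }n.
\end{equation}
It supposes either that $N$ has no fixed times of discontinuity, or that the $N^n$ are discretizations of $N$ along refining subdivisions which exhaust those times. There are three assertions.
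\begin{itemize}
\item[(I)] $X$ is a special semimartingale in $\mbg^0$.
\item[(II)] If in addition $\mbf$ is generated by a c\`adl\`ag process, then $X$ has a canonical decomposition $M+A$ in $\mbg$, where $M$ is a martingale with integrable supremum and $A$ has integrable variation.
\item[(III)] If in addition $X$ is quasi-left continuous in $\mbg$ and $\mbg^n$ converges weakly to $\mbg$, then $(M^n,A^n)\to(M,A)$ in probability for $J_1$.
\end{itemize}

In \cite{KP}, assertion (I) rests on five lemmas about weak convergence of $\sigma$-fields and on a quasimartingale estimate adapted from Barlow and Protter \cite{BP}. Assertion (II) needs an approximation of $\mbg$~stopping times by $\mbg^n$~stopping times, followed by a long localization argument. Assertion (III) is referred to M\'emin's stability theorem \cite[Theorem 11]{Memin}, which is restated in \cite[Theorem 2.15]{PPS}. Neufcourt and Protter \cite[Theorem 8]{NP} later gave a short version of the quasimartingale estimate. Their statement is for continuous processes, takes the convergence of the $\sigma$-fields as a hypothesis, and concludes the semimartingale property. To identify the decomposition, their Theorem 9 assumes that the $A^n$ converge in variation.

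We keep the quasimartingale estimate of \cite{BP,KP,NP}, whose principle, the lower semicontinuity of the mean variation, is also found in Meyer and Zheng \cite{MZ}. We then read the integrability of $A$ directly from Rao's theorem, as Klimsiak and Rzymowski \cite[Section 4]{KR} do in a fixed filtration. Lemma~\ref{L:past} is the usual density argument of \cite{CMS} and \cite{KP}, applied to left limits of $\sigma$-fields. Lemma~\ref{L:small} is a relative of the estimates by which Barlow and Protter \cite{BP} obtain the convergence of martingale parts in a fixed filtration. We prove it by duality, using the stopping times familiar from pathwise stochastic integration \cite{Bichteler}. We use no result of \cite{KP}, \cite{BP} or \cite{Memin}, and we need neither tightness, nor It\^o's formula, nor the Burkholder--Davis--Gundy inequalities.

Assertion (III) cannot be proved as it stands, because it is false. M\'emin's theorem assumes extended convergence, and in the passage before Corollary 1 of \cite{KP} this is identified with weak convergence of the filtrations when $X$ does not depend on $n$. The two notions can differ if $X$ jumps. We therefore prove (I) and (II) in full, and determine exactly when the conclusion of (III) holds. The cases obtained include all those in which \cite{KP} applies it.

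\subsection{Outline}

Section~\ref{S:prelim} lists the classical facts we use and proves the two lemmas. Section~\ref{S:main} proves the main theorem, applies it to discretizations and to weakly converging filtrations, and ends with the counterexample.

\section{Convergence of $\sigma$-fields and a martingale inequality}\label{S:prelim}

\subsection{Definitions and classical results}

For a c\`adl\`ag process $Z$ we write $Z^*=\sup_{t\leq T}|Z_t|$ and $V(Z)=\int_0^T|dZ_s|$. Martingales are taken c\`adl\`ag. We call \emph{drift} a predictable c\`adl\`ag process $C$ with $C_0=0$ and $E(V(C))<\infty$. In a canonical decomposition, the initial value is carried by the martingale part. The following facts hold in any filtration satisfying the usual hypotheses.

\begin{theorem}[Rao, Doob--Meyer]\label{T:Rao}
Let $X$ be adapted and c\`adl\`ag, with each $X_t$ integrable. Suppose that
\begin{equation}\label{eq:quasi}
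E\Big(\sum_{i=0}^{k-1}h_i(X_{t_{i+1}}-X_{t_i})\Big)\leq K
\end{equation}
whenever $0=t_0<\dots<t_k=T$, $|h_i|\leq1$, and $h_i$ is measurable at time $t_i$. Then $X$ is the sum of a local martingale and a drift.
\end{theorem}

Indeed, $X$ is a difference of two nonnegative c\`adl\`ag supermartingales, and each of these is a local martingale minus an integrable predictable increasing process; see \cite{Rao} or \cite[Chapter III]{Protter}. We also use Doob's inequality $\lambda P(L^*>\lambda)\leq E|L_T|$ for a martingale $L$, and three properties of a drift $C$ from \cite[Sections I.2 and I.3]{JS}.
\begin{itemize}
\item[(D1)] $E(R_\tau C_\tau)=E(\int_0^\tau R_{s-}dC_s)$ for each bounded martingale $R$ and each stopping time $\tau\leq T$.
\item[(D2)] The time $\inf\{t\leq T:|C_t|\geq1\}$, with $\inf\emptyset=\infty$, is predictable. Hence it is the increasing limit of strictly smaller stopping times.
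\item[(D3)] If $L$ is a martingale and $L+C$ is quasi-left continuous, then $C$ is continuous.
\end{itemize}

The next notions, for which we refer to \cite{CMS,Memin}, are not used in the main theorem. They serve to compare it with (III).

\begin{definition}\label{D:weak}
The filtrations $\mbg^n$ converge weakly to $\mbg$, written $\mbg^n\tow\mbg$, if $E(1_G\mid\mcg^n_\cdot)\to E(1_G\mid\mcg_\cdot)$ in probability for $J_1$, for every $G\in\mcg_T$. The pairs $(X,\mbg^n)$ converge to $(X,\mbg)$ in the extended sense if, for every $G\in\mcg_T$,
\begin{equation}\label{eq:ext}
\big(X,E(1_G\mid\mcg^n_\cdot)\big)\to\big(X,E(1_G\mid\mcg_\cdot)\big)
\end{equation}
in probability for the $J_1$ topology on $\mathbb R^2$ valued paths.
\end{definition}

\subsection{Approximation of the strict past}

For $0<t\leq T$, let $\mcg_{t-}=\bigvee_{s<t}\mcg_s$, and similarly for the other filtrations.

\begin{lemma}\label{L:past}
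If $0<t\leq T$ and $\xi\in L^1(\mcg_{t-})$, then $E(\xi\mid\mcg^n_{t-})\to\xi$ in $L^1$.
\end{lemma}

\begin{proof}
The set $D=\{s:P(\Delta N_s\neq0)=0\}$ has countable complement, and $N^n_s\toP N_s$ for $s\in D$. By right-continuity, $\mcg_{t-}=\mcf_{t-}\vee\sigma(N_s,\ s\in D,\ s<t)$. Consider the variables
$$
\xi=\zeta f(N_{s_1},\dots,N_{s_k}),
$$
where $\zeta$ is bounded and $\mcf_{t-}$~measurable, $f$ is bounded and continuous, and $s_j\in D\cap[0,t)$. By the monotone class theorem they span a dense subspace of $L^1(\mcg_{t-})$. Conditional expectations are contractions, so it is enough to treat such a $\xi$. The variable $\xi_n=\zeta f(N^n_{s_1},\dots,N^n_{s_k})$ is $\mcg^n_{t-}$~measurable, and therefore $\|E(\xi\mid\mcg^n_{t-})-\xi\|_1\leq2\|\xi_n-\xi\|_1\to0$.
\end{proof}

\subsection{The martingale part of a small semimartingale}

The point of the following inequality is that its constants do not depend on the filtration.

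\begin{lemma}\label{L:small}
In a filtration satisfying the usual hypotheses, let $U=L+C$, where $L$ is a martingale and $C$ is a drift. For $0<\gep\leq1$, let $\rho=T\wedge\inf\{t:|U_t|>\gep^2\}$. Then
$$
E|L_\rho|\leq 2E|U_\rho|+\gep\big(2+E(V(C))\big).
$$
\end{lemma}

\begin{proof}
Let $S$ be the martingale with terminal value $\operatorname{sgn}(L_\rho)$, so that $|S|\leq1$. Put $\tau_0=0$ and, for $k\geq1$,
$$
\tau_k=\rho\wedge\inf\{t>\tau_{k-1}:|S_t-S_{\tau_{k-1}}|>\gep\},\qquad d_k=S_{\tau_k}-S_{\tau_{k-1}}.
$$
Since $S$ is c\`adl\`ag, $|d_k|\geq\gep$ on $\{\tau_k<\rho\}$, and almost surely $\tau_k=\rho$ for large $k$. Thus $\operatorname{sgn}(L_\rho)=S_0+\sum_kd_k$, with partial sums bounded by $1$. Multiply by $L_\rho$. Dominated convergence and optional sampling give
\begin{equation}\label{eq:dual}
E|L_\rho|=E(L_0S_0)+\sum_kE(L_{\tau_k}d_k)=E(U_0S_0)+\sum_k\big(E(U_{\tau_k}d_k)-E(C_{\tau_k}d_k)\big).
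\end{equation}
By (D1) with $R_t=S_{t\wedge\tau_k}-S_{t\wedge\tau_{k-1}}$,
$$
\sum_k|E(C_{\tau_k}d_k)|=\sum_k\Big|E\Big(\int_{(\tau_{k-1},\tau_k]}(S_{s-}-S_{\tau_{k-1}})\,dC_s\Big)\Big|\leq\gep E(V(C)).
$$
On $\{\tau_k<\rho\}$ we have $|U_{\tau_k}|\leq\gep^2\leq\gep|d_k|$. Among the indices with $\tau_k=\rho$, only the first can have $d_k\neq0$. Hence
$$
|U_0S_0|+\sum_k|U_{\tau_k}d_k|\leq\gep^2+\gep\sum_kd_k^2+2|U_\rho|,
$$
an inequality which also holds on $\{\rho=0\}$, where all the $d_k$ vanish. Finally $E(\sum_kd_k^2)\leq1$ by orthogonality of martingale increments. Insert these bounds in (\ref{eq:dual}).
\end{proof}

\section{Filtration expansion with a process}\label{S:main}

\subsection{The main theorem}

We keep the setting of the first paragraph of Section~\ref{S:previous}. Nothing is assumed about the fixed times of discontinuity of $N$, or about how $\mbf$ is generated. Since $X^*\leq(M^n)^*+V(A^n)$, the bounds (\ref{eq:KP}) imply the hypotheses below, so parts (i) and (ii) contain (I) and (II).

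\begin{theorem}\label{T:main}
Let $X$ be c\`adl\`ag and $\mbf$~adapted, with $E(X^*)<\infty$. Suppose that for each $n$ it has a canonical decomposition $X=M^n+A^n$ in $\mbg^n$, with $E(V(A^n))\leq K$. Then:
\begin{itemize}
\item[(i)] $X$ is a special semimartingale in $\mbg^0$.
\item[(ii)] $X$ has a canonical decomposition $M+A$ in $\mbg$, in which $M$ is a martingale, $E(M^*)<\infty$ and $E(V(A))\leq K$.
\item[(iii)] Suppose that $A$ is continuous, which by (D3) is the case if $X$ is $\mbg$~quasi-left continuous. Let $Y^n_t=E(M_T\mid\mcg^n_t)$. Then $(M^n,A^n)\to(M,A)$ in probability for $J_1$ if and only if
\begin{equation}\label{eq:C}
(Y^n-M)^*\toP0,
\end{equation}
and in that case the convergence is uniform: $(M^n-M)^*=(A^n-A)^*\toP0$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Parts (i) and (ii).} Each $M^n$ is a true martingale, being dominated by $X^*+V(A^n)$. Take $t_i$ and $h_i$ as in Theorem~\ref{T:Rao}, for the filtration $\mbg$, and choose $s_i\in(t_i,t_{i+1})$. The variables $h^n_i=E(h_i\mid\mcg^n_{s_i-})$ are bounded by $1$, and tend to $h_i$ in probability by Lemma~\ref{L:past}. By dominated convergence,
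$$
E\Big(\sum_ih_i(X_{t_{i+1}}-X_{s_i})\Big)=\lim_nE\Big(\sum_ih^n_i(X_{t_{i+1}}-X_{s_i})\Big)=\lim_nE\Big(\sum_ih^n_i(A^n_{t_{i+1}}-A^n_{s_i})\Big)\leq K.
$$
Letting $s_i\downarrow t_i$ yields (\ref{eq:quasi}). So $X=M+A$ with $M$ a $\mbg$~local martingale and $A$ a $\mbg$~drift. As $M^*\leq X^*+V(A)$ is integrable, $M$ is a martingale. Consequently (\ref{eq:quasi}) says that $E(\int_0^TH_sdA_s)\leq K$ for elementary predictable $H$ with $|H|\leq1$. This extends by density to all predictable $H$ with $|H|\leq1$, and the choice $H=dA/|dA|$ gives $E(V(A))\leq K$. This proves (ii).

Since $\mcg^0_s\subset\mcg_s\subset\mcg^0_u$ for $s<u$, the filtrations $\mbg^0$ and $\mbg$ have the same predictable sets in $\Omega\times(0,T]$. Thus $A$ is $\mbg^0$~predictable, and $M=X-A$ is $\mbg^0$~adapted, hence a $\mbg^0$~martingale. This proves (i).

\textbf{Part (iii).} We first replace $A$ by a $\mbg^n$~drift. For $m\geq1$ let $u_i=iT/m$ and
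$$
B^{n,m}_t=\sum_{i=1}^mE(A_{u_i}-A_{u_{i-1}}\mid\mcg^n_{u_i-})\,1_{\{u_i\leq t\}}.
$$
This is a $\mbg^n$~drift with $E(V(B^{n,m}))\leq K$. Since $A_{u_i}-A_{u_{i-1}}$ is $\mcg_{u_i-}$~measurable, Lemma~\ref{L:past} gives
$$
\limsup_nE\big((B^{n,m}-A)^*\big)\leq E\Big(\sup_{|t-s|\leq T/m}|A_t-A_s|\Big).
$$
The right side tends to $0$ as $m\to\infty$, because $A$ is continuous and $V(A)$ is integrable. Taking $B^n=B^{n,m_n}$ with $m_n\to\infty$ slowly enough, we obtain
\begin{equation}\label{eq:B}
E\big((A-B^n)^*\big)\to0.
\end{equation}
Now $L^n=M^n-Y^n$ is a $\mbg^n$~martingale, $C^n=A^n-B^n$ is a $\mbg^n$~drift with $E(V(C^n))\leq2K$, and
\begin{equation}\label{eq:U}
U^n:=L^n+C^n=(M-Y^n)+(A-B^n).
\end{equation}

\textit{Sufficiency.} Assume (\ref{eq:C}), so that $(U^n)^*\toP0$. Fix $\gep\in(0,1]$ and let $\rho_n$ be the stopping time attached to $U^n$ in Lemma~\ref{L:small}. Then $P(\rho_n<T)\to0$. The variables
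$$
|U^n_{\rho_n}|\leq M^*+E(|M_T|\mid\mcg^n_{\rho_n})+(A-B^n)^*
$$
are uniformly integrable, so $E|U^n_{\rho_n}|\to0$. For $\lambda>0$, Doob's inequality and Lemma~\ref{L:small} give
$$
\limsup_nP\big((L^n)^*>\lambda\big)\leq\limsup_n\Big(P(\rho_n<T)+\frac{E|L^n_{\rho_n}|}{\lambda}\Big)\leq\frac{\gep(2+2K)}{\lambda}.
$$
As $\gep$ is arbitrary, $(L^n)^*\toP0$. Hence $A-A^n=M^n-M=L^n+(Y^n-M)$ tends to $0$ uniformly in probability, which implies the $J_1$ convergence of the pair.

\textit{Necessity.} Convergence for $J_1$ to a continuous limit is uniform, so $(M^n-M)^*=(A^n-A)^*\toP0$, and $(C^n)^*\toP0$ by (\ref{eq:B}). By (D2) we can stop just before $|C^n|$ reaches $1$: there are $\mbg^n$~stopping times $\sigma_n\leq T$ with $|C^n_{\sigma_n}|\leq1$ and
$$
P(\sigma_n<T)\leq P\big((C^n)^*\geq1\big)+1/n\to0.
$$
In the identity $M^n_{\sigma_n}=M_{\sigma_n}+(A-B^n)_{\sigma_n}-C^n_{\sigma_n}$, the three terms on the right tend in $L^1$ to $M_T$, $0$ and $0$. By Doob's inequality the $\mbg^n$~martingales $Y^n_t-M^n_{t\wedge\sigma_n}$ tend to $0$ uniformly in probability. Since $P(\sigma_n<T)\to0$, so does $Y^n-M^n$, and (\ref{eq:C}) follows.
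\end{proof}

\subsection{Applications to discretizations and to weakly converging filtrations}

We now verify (\ref{eq:C}) in the situations of \cite{KP}.

\begin{corollary}\label{C:cases}
In the setting of Theorem~\ref{T:main}, let $X$ be $\mbg$~quasi-left continuous. Then $(M^n,A^n)\to(M,A)$ uniformly in probability in each of the following cases.
\begin{itemize}
\item[(a)] $\mbg^n\subset\mbg$ for all $n$, as happens when the $N^n$ are discretizations of $N$.
\item[(b)] $(X,\mbg^n)$ converges to $(X,\mbg)$ in the extended sense.
\item[(c)] $X$ is continuous and $\mbg^n\tow\mbg$.
\end{itemize}
\end{corollary}

\begin{proof}
\textbf{Case (a).} Here $Y^n_t=E(M_t\mid\mcg^n_t)$. Conditioning (\ref{eq:U}) on $\mcg^n_t$ gives
$$
|U^n_t|=|E(A_t-B^n_t\mid\mcg^n_t)|\leq E\big((A-B^n)^*\mid\mcg^n_t\big).
$$
The two outer terms are right-continuous in $t$, so $(U^n)^*\toP0$ by Doob's inequality and (\ref{eq:B}). Then (\ref{eq:U}) gives (\ref{eq:C}).

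\textbf{Case (b).} It is standard that $1_G$ may be replaced in (\ref{eq:ext}) by any $\xi\in L^1(\mcg_T)$; we recall why. A sequence of $\mathbb R^d$ valued paths converges for $J_1$ once its coordinates and their pairwise sums do, since the sums force the jumps approximating a common jump to be simultaneous (see \cite[Propositions VI.2.1 and VI.2.2]{JS}). Applied to $X$ and the martingales attached to a finite $\mcg_T$~measurable partition, this handles simple $\xi$. Doob's inequality, which is uniform in $n$, handles the rest.

Taking $\xi=M_T$, we get $(X,Y^n)\to(X,M)$, hence $X-Y^n\to A$, in probability for $J_1$. Since $A$ is continuous, the last convergence is uniform, and this is (\ref{eq:C}).

\textbf{Case (c).} If $X$ is continuous, then $X\circ\lambda_n\to X$ uniformly whenever the time changes $\lambda_n$ tend uniformly to the identity. So weak convergence implies (\ref{eq:ext}), and (b) applies.
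\end{proof}

Case (a) proves (III) for discretizations, and shows that weak convergence of the filtrations is not needed there. This is the setting of the generalized Jacod criterion \cite[Theorem 10]{KP} and of its applications. Case (b) is what M\'emin's theorem supplies in \cite{KP}, although that theorem also allows $X$ to vary with $n$. Case (c) is (III) for continuous $X$.

\subsection{A counterexample}

In the remaining case, where $X$ jumps and $N^n$ may anticipate $N$, assertion (III) can fail.

\begin{example}\label{E:poisson}
Let $T=1$, let $N$ be a Poisson process of rate one, let $\mbf$ be its natural filtration, and let $X_t=N_t-t$. Then $\mbg=\mbf$, the process $N$ has no fixed times of discontinuity, $X$ is quasi-left continuous, and $(M,A)=(X,0)$.

Put $\lambda_n(t)=t^{n/(n+1)}$ and $N^n=N\circ\lambda_n$. The $\lambda_n$ are increasing homeomorphisms of $[0,1]$ which tend uniformly to the identity, and $\lambda_n(t)>t$ on $(0,1)$. Therefore $\mcg^n_t=\mcf_{\lambda_n(t)}$, and
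$$
E(1_G\mid\mcg^n_\cdot)=E(1_G\mid\mcg_\cdot)\circ\lambda_n\qquad\text{for }G\in\mcg_1.
$$
Every c\`adl\`ag path $y$ is the $J_1$ limit of $y\circ\lambda_n$. Hence $N^n\to N$ almost surely for $J_1$, and $\mbg^n\tow\mbg$.

Almost surely all the jumps of $N$ lie in $(0,1)$. Each jump time $\tau$ is known in $\mbg^n$ at the strictly earlier stopping time $\lambda_n^{-1}(\tau)$, so it is $\mbg^n$~predictable. Thus $X$ is itself a $\mbg^n$~drift, and
$$
(M^n,A^n)=(0,X)\qquad\text{for every }n.
$$
The bounds (\ref{eq:KP}) hold with $K=2$. All the hypotheses of (III) are satisfied, yet $(M^n,A^n)$ does not converge to $(X,0)$. In agreement with Theorem~\ref{T:main}, the martingales $Y^n=X\circ\lambda_n$ converge to $M$ for $J_1$ but not uniformly.
\end{example}

\end{document}
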